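\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremprime}{Theorem \ref{thm:ex}$'$}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eb}{\overline{e}}

\title{Extremal, supersaturation and saturation problems for Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a problem of Chen, Liu, and You by determining, for all $n\ge 15$ and all $K$, the largest number of edges in a graph of order $n$ that has an edge of Lin--Lu--Yau curvature at most $K$. We also answer their two companion problems asymptotically. If $m\to\infty$ and $m=o(n^2)$, we find the least number of non-edges in a graph with more than $m$ non-positively curved edges. It is $(1+o(1))(mn)^{2/3}$ when $m/\sqrt n\to\infty$. Finally, we show that the curvature saturation number is $\frac{7}{18}n^2+O(n)$. The proofs count common neighbors across the level sets of an optimal Lipschitz function.
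\end{abstract}

\section{Introduction}

Ollivier \cite{Ollivier09} defined a Ricci curvature for Markov chains by comparing the distance between two points with the transportation distance between their transition measures. For graphs, a widely used variant is due to Lin, Lu, and Yau \cite{LLY11}. We write $\kappa(x,y)$ for the Lin--Lu--Yau curvature of an edge $xy$. A lower bound on this curvature restricts the diameter, the eigenvalues and the expansion of a graph, see, e.g., \cite{CKKLMP20,LLY11,MW19,Salez}. It is therefore useful to know which simple combinatorial conditions guarantee such a bound.

Every edge of the complete graph $K_n$ has curvature $\frac{n}{n-1}$, so one expects density to be such a condition. Hehl \cite{Hehl} gave a minimum degree condition for non-negative curvature. Chen, Liu, and You obtained criteria for positive curvature in terms of forbidden subgraphs of the complement \cite{CLYa}, and then found the sharp condition on the number of edges.

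\begin{theorem}\cite[Theorem 1.1]{CLYb}\label{thm:CLY}
Let $n\ge 8$. If a graph of order $n$ has more than $\frac{n^2-3n}{2}-\lceil\frac n2\rceil+2$ edges, then all its edges have positive Lin--Lu--Yau curvature. This threshold is optimal.
\end{theorem}

They proposed three problems arising from this result \cite[Problems 6.1--6.3]{CLYb}. We call an edge \emph{non-positive} if its curvature is at most $0$.

\begin{problem}\cite{CLYb}\label{prob}
\begin{itemize}
\item[(1)] Determine the largest number $\ex(n,K)$ of edges in a graph of order $n$ that has an edge of curvature at most $K$.
\item[(2)] Determine the largest number $\ex^*(n,m)$ of edges in a graph of order $n$ that has more than $m$ non-positive edges.
\item[(3)] Call a graph $G$ \emph{saturated} if it has a non-positive edge, but $G+vw$ has none for every non-edge $vw$. Determine the least number $\sat(n)$ of edges in a saturated graph of order $n$.
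\end{itemize}
\end{problem}

Theorem \ref{thm:CLY} is the case $K=0$ of (1) and the case $m=0$ of (2). An analogue for Bakry--\'Emery curvature was proved by Xie and You \cite{XY}, and bipartite and random graphs were studied by Lin, You, and Zhao \cite{LYZ}.

In this paper, we first solve Problem \ref{prob}(1) for all $n\ge 15$. The number $K$ may depend on $n$.

\begin{theorem}\label{thm:ex}
Let $n\ge 15$ and $\frac{2}{\lfloor n/2\rfloor}+\frac{2}{\lceil n/2\rceil}-2\le K\le\frac{n}{n-1}$. Then
\[
\binom n2-\ex(n,K)=
\begin{cases}
n-\lfloor K(n-1)\rfloor, & \text{if } K\ge\frac{2}{n-1};\\[3pt]
n-1+\left\lceil(\frac12-K)(n-2)\right\rceil, & \text{if } \frac{4}{n-2}-\frac12\le K<\frac{2}{n-1};\\[3pt]
2n-6, & \text{if } \frac{3}{n-2}-\frac23\le K<\frac{4}{n-2}-\frac12;\\[3pt]
h(n-h)-1, & \text{if } K<\frac{3}{n-2}-\frac23,
\end{cases}
\]
where $h$ is the least integer with $h\ge2$ and $\frac2h+\frac{2}{n-h}\le K+2$.
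\end{theorem}

For larger $K$, the complete graph itself has an edge of curvature at most $K$. For smaller $K$, no graph of order $n$ has one. The latter fact and Theorem \ref{thm:ex} both follow by inverting the formula below, which is the form that we prove.

\begin{theoremprime}
Let $n\ge15$. The least curvature of an edge in a graph of order $n$ with at most $M$ non-edges is
\[
\begin{cases}
\frac{n-M}{n-1}, & \text{if } 0\le M\le n-2;\\[3pt]
\min\left\{\frac{2}{n-1},\ \frac12-\frac{M-n+1}{n-2}\right\}, & \text{if } n-2\le M\le 2n-7;\\[5pt]
\frac{3}{n-2}-\frac23, & \text{if } M=2n-6;\\[3pt]
\frac2h+\frac{2}{n-h}-2, & \text{if } M\ge 2n-5,
\end{cases}
\]
where $h$ is the largest integer with $h\le\frac n2$ and $h(n-h)\le M+1$.
\end{theoremprime}

For fixed $K\in(-2,1]$, the number of missing edges in Theorem \ref{thm:ex} is $(c(K)+o(1))n$. Here $c(K)=1-K$ for $K>0$, $c(K)=\frac32-K$ for $-\frac12\le K\le0$, and $c(K)=\lfloor\frac{2}{K+2}\rfloor+1$ for $K<-\frac12$. Thus Theorem \ref{thm:CLY} sits at the first of infinitely many jumps.

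Next, we solve Problem \ref{prob}(2) asymptotically whenever $m$ tends to infinity and is subquadratic. Set
\[
g(n,m):=\min_{h\in\mathbb Z,\ h\ge2}\ \max\left\{hn,\ \frac{(h+1)n}{2}+\frac{m^2}{2h^2}\right\}.
\]

\begin{theorem}\label{thm:super}
Let $m=m(n)$ satisfy $m\to\infty$ and $m=o(n^2)$. Then
\[
\binom n2-\ex^*(n,m)=(1+o(1))\,g(n,m).
\]
In particular, this number is $(2+o(1))n$ if $m\le2\sqrt n$, and $(1+o(1))(mn)^{2/3}$ if $m/\sqrt n\to\infty$.
\end{theorem}

Our last result solves Problem \ref{prob}(3) asymptotically.

\begin{theorem}\label{thm:sat}
We have $\sat(n)=\frac{7}{18}n^2+O(n)$.
\end{theorem}

We do not determine the asymptotics in Problem \ref{prob}(2) for bounded $m\ge1$ or for $m$ of order $n^2$, nor the linear term of $\sat(n)$.

Theorem \ref{thm:CLY} was proved in \cite{CLYb} by analyzing an optimal transport plan, while the dual formula of M\"unch and Wojciechowski \cite{MW19} was used there to verify examples. We use the dual formula for the lower bounds as well. An optimal function splits the graph into four levels. Its value and the number of non-edges it forces can both be expressed through the level sizes and the neighbors of $x$ and $y$ in each level. Counting common neighbors then turns the comparison into quadratic inequalities.

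Section \ref{sec:pre} contains the definitions and the counting formulas for these levels. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Lin--Lu--Yau curvature}

All graphs $G=(V,E)$ are finite and simple, and need not be connected. We write $\Gamma(x)$ for the set of neighbors of $x$, $d_x$ for its degree, and $\eb(G)=\binom{|V|}{2}-|E|$ for the number of non-edges.

\begin{definition}[Lin--Lu--Yau curvature \cite{LLY11}]
Let $xy\in E$. For $\varepsilon\in(0,1]$, let $\mu_x^\varepsilon$ be the measure with mass $1-\varepsilon$ at $x$ and mass $\varepsilon/d_x$ at each neighbor of $x$. Let $W_1(\mu_x^\varepsilon,\mu_y^\varepsilon)$ be the least expected graph distance under a coupling of $\mu_x^\varepsilon$ and $\mu_y^\varepsilon$. Then
\[
\kappa(x,y):=\lim_{\varepsilon\to0}\frac{1-W_1(\mu_x^\varepsilon,\mu_y^\varepsilon)}{\varepsilon}.
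\]
\end{definition}

A function $f:V\to\mathbb Z$ is \emph{$1$-Lipschitz} if $|f(v)-f(w)|\le1$ for all $vw\in E$. We put $\Delta f(x):=\frac{1}{d_x}\sum_{v\in\Gamma(x)}(f(v)-f(x))$.

\begin{theorem}\cite[Theorem 2.1 and Corollary 2.2]{MW19}\label{thm:MW}
For every edge $xy$, the curvature $\kappa(x,y)$ is the minimum of
\[
\kappa_f:=\Delta f(x)-\Delta f(y)
\]
over all $1$-Lipschitz functions $f:V\to\mathbb Z$ with $f(y)-f(x)=1$.
\end{theorem}

\subsection{Level functions}

\begin{definition}[Level function]
A \emph{level function} for an edge $xy$ is a $1$-Lipschitz function $f:V\to\{-1,0,1,2\}$ with $f(x)=0$, $f(y)=1$, $f^{-1}(-1)\subseteq\Gamma(x)$ and $f^{-1}(2)\subseteq\Gamma(y)$. It is \emph{optimal} if $\kappa_f=\kappa(x,y)$.
\end{definition}

An optimal level function always exists. Indeed, take a minimizer in Theorem \ref{thm:MW} with $f(x)=0$ and truncate it to $[-1,2]$. Then replace $-1$ by $0$ outside $\Gamma(x)$, and $2$ by $1$ outside $\Gamma(y)$. These steps preserve the Lipschitz property and the values on $\Gamma(x)\cup\Gamma(y)$.

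Given a level function $f$, we put $L_i:=f^{-1}(i)\setminus\{x,y\}$ and use the following notation:
\begin{gather*}
N:=n-2,\qquad a:=|L_{-1}|,\qquad n_0:=|L_0|,\qquad n_1:=|L_1|,\qquad b:=|L_2|,\\
r:=|\Gamma(x)\cap L_0|,\quad p:=|\Gamma(x)\cap L_1|,\quad q:=|\Gamma(y)\cap L_0|,\quad s:=|\Gamma(y)\cap L_1|.
\end{gather*}
Thus $a+n_0+n_1+b=N$. Let $u$ be the number of common neighbors of $x$ and $y$, and let $u_i$ be the number of those in $L_i$. Then
\[
u=u_0+u_1,\qquad u_0\le\min\{q,r\},\qquad u_1\le\min\{p,s\}.
\]
Let $z:=|V\setminus(\Gamma(x)\cup\Gamma(y))|$. Exchanging $x$ and $y$ and replacing $f$ by $1-f$ exchanges $(a,n_0,r,p,u_0)$ with $(b,n_1,s,q,u_1)$.

\begin{lemma}\label{lem:count}
Every level function satisfies
\begin{gather}
d_x=1+a+r+p,\qquad d_y=1+b+s+q,\qquad N=d_x+d_y-2-u+z,\label{eq:deg}\\
\kappa_f=\frac{1+p-a}{d_x}+\frac{1+q-b}{d_y}
=\frac{2+r+2p}{d_x}-\frac{s+2b}{d_y}
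=\frac{2+s+2q}{d_y}-\frac{r+2a}{d_x},\label{eq:kappa}\\
\eb(G)\ge N-u+z+an_1+bn_0+ab.\label{eq:non}
\end{gather}
Moreover,
\begin{equation}\label{eq:crude}
\kappa(x,y)\ge\frac{2+u}{\max\{d_x,d_y\}}-\frac{d_x-1-u}{d_x}-\frac{d_y-1-u}{d_y}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{eq:deg} and the first expression in \eqref{eq:kappa} follow from the definitions. The other two expressions follow from \eqref{eq:deg}. Exactly $N-u+z$ non-edges meet $\{x,y\}$. All pairs in $L_{-1}\times L_1$, $L_0\times L_2$ and $L_{-1}\times L_2$ are further non-edges, which gives \eqref{eq:non}. For \eqref{eq:crude}, take $f$ optimal and use $p+q\ge u$, $a\le d_x-1-u$ and $b\le d_y-1-u$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}, Theorem \ref{thm:super}, and Theorem \ref{thm:sat}}\label{sec:proofs}

We begin with the graphs that attain the values in Theorem \ref{thm:ex}$'$. The graph in (ii) with $t=\lceil n/2\rceil$ is the extremal graph of \cite{CLYb}.

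\begin{lemma}\label{lem:examples}
Let $n\ge15$. For each of the following pairs $(M,K)$, some graph of order $n$ with $M$ non-edges has an edge of curvature at most $K$:
\begin{itemize}
\item[(i)] $\left(M,\frac{n-M}{n-1}\right)$ for $0\le M\le N$;
\item[(ii)] $\left(N+t,\frac12-\frac{t-1}{N}\right)$ for $0\le t\le N-1$;
\item[(iii)] $\left(2N-2,\frac3N-\frac23\right)$;
\item[(iv)] $\left(h(n-h)-1,\frac2h+\frac2{n-h}-2\right)$ for $2\le h\le\frac n2$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we give a graph and a level function with $\kappa_f=K$, as one checks from \eqref{eq:kappa}.

(i) Delete $M$ edges at $y$ from $K_n$, keeping $xy$. Put the non-neighbors of $y$ in $L_{-1}$ and the other vertices in $L_0$.

(ii) Take a clique of order $N$ containing $x$, and a set $T$ of $t$ other vertices of it. Add a path $xyw$, and join $w$ to all vertices of the clique outside $T\cup\{x\}$. Put $L_{-1}=T$ and $L_1=\{w\}$, with the other vertices in $L_0$.

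(iii) Take a clique of order $N$ containing $x$ and $x'$. Add two vertices $y,w$ and the edges $yx,yx',yw$. Put $L_0=\{x'\}$ and $L_2=\{w\}$, with the other vertices in $L_{-1}$.

(iv) Join disjoint cliques of orders $n-h$ and $h$ by one edge $xy$. Put the other vertices of the two cliques in $L_{-1}$ and $L_2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}$'$]
By Lemma \ref{lem:examples}, only the lower bound remains. Let $\eb(G)\le M$, let $xy$ be an edge, and write $\kappa=\kappa(x,y)$. Fix an optimal level function. By symmetry, we assume $a\ge b$.

\medskip
\underline{Case 1:} $M\ge2n-5$.

Here $h\ge2$. The function $F(j):=\frac2j+\frac2{n-j}$ decreases on $[1,\frac n2]$. By \eqref{eq:kappa}, we have $\kappa+2=\alpha+\beta$, where
\[
\alpha:=\frac{2+r+2p}{1+a+r+p},\qquad \beta:=\frac{2+s+2q}{1+b+s+q}.
\]
We have to show that $\alpha+\beta\ge F(h)$. Increasing $r$ or $p$ adds at least as much to the numerator of $\alpha$ as to its denominator. Hence
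\begin{equation}\label{eq:mediant}
\alpha\ge\min\left\{1,\frac{2+r'+2p'}{1+a+r'+p'}\right\}\qquad\text{for } 0\le r'\le r,\ 0\le p'\le p,
\end{equation}
and likewise for $\beta$.

Let $b=0$. If $a<N$, then $\alpha+\beta\ge\frac2N+1=F(2)$. If $a=N$, then $\beta=2\ge F(2)$. So let $b\ge1$. Then $\beta\ge\frac2{1+b}$ and $\alpha\ge\frac2{1+a}\ge\frac2{n-b-1}$. Thus $\alpha+\beta\ge F(b+1)$, which suffices if $b<h$.

Let $b\ge h$. Both $\alpha$ and $\beta$ are at least $\frac2{1+a}\ge\frac2{n-h}$, so we may assume that both are less than $\frac2h\le1$. Since $h<b+1\le\frac n2$, the maximality of $h$ gives
\[
M+2\le(h+1)(n-h-1)\le(b+1)(n-b-1)-(b-h).
\]
On the other hand, \eqref{eq:non} gives $M+1\ge(b+1)(n-b-1)-u+(a-b)n_1$. Therefore,
\[
u-(a-b)n_1\ge b+1-h.
\]
Every $j\ge b+1-h$ satisfies $h(1+j)\ge h+2j\ge1+b+j$, that is, $\frac{2+2j}{1+b+j}\ge\frac2h$. If $a>b$, this applies to $j=u_0\ge u-n_1$. Then \eqref{eq:mediant} yields $\beta\ge\frac2h$, contrary to our assumption. If $a=b$, it applies to $j=u$, and \eqref{eq:mediant} yields
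\[
\alpha+\beta\ge\frac{4+3u}{1+b+u}\ge\frac2h+\frac{2+u}{1+b+u}\ge\frac2h+\frac2{1+b}\ge F(h).
\]
This completes Case 1.

\medskip
From now on, $t:=M-N\le N-2$. Inequality \eqref{eq:non} gives
\begin{equation}\label{eq:t}
t\ge z-u+an_1+bn_0+ab.
\end{equation}
If $b\ge2$, then $u\le n_0+n_1$ and $ab\ge a+b$ imply $t\ge N$. Hence $b\le1$. Set
\[
\psi_1:=\frac{2+\max\{0,-t\}}{N+1},\qquad \psi_2:=\frac12-\frac{t-1}{N}.
\]
Since $\psi_1\le\psi_2$ for $t\le0$, the required bound is $\kappa\ge\min\{\psi_1,\psi_2\}$ for all $t\le N-3$. For $t=N-2$ it is the weaker bound $\kappa\ge\frac3N-\frac23$.

\medskip
\underline{Case 2:} $M\le2n-6$ and $b=1$.

Put $j:=N-1-t\ge1$, so that $\psi_2=\frac{2+j}{N}-\frac12$. We have $d_x,d_y\le N$, and \eqref{eq:t} gives $u\ge j+(a-1)n_1$.

If $a\le2$, then $d_x\ge1+a+u\ge a+2$, and
\[
\kappa=\frac{p}{d_x}+\frac{q}{d_y}-\frac{a-1}{d_x}\ge\frac jN-\frac14\ge\psi_2.
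\]
If $a\ge3$, then $\min\{q,r\}\ge u_0\ge u-n_1\ge j+n_1$. Hence
\[
\kappa=\frac{2+r+2p}{d_x}-1+\frac{q}{2+s+q}\ge\frac{2+j}{N}-1+\frac{j+n_1}{2+j+2n_1}.
\]
The last fraction is at least $\frac12$ for $j\ge2$, and at least $\frac13$ for $j=1$. These give the required bounds.

\medskip
\underline{Case 3:} $M\le2n-6$ and $b=0$.

We prove $\kappa\ge\min\{\psi_1,\psi_2\}$. Put $k:=a-1-p$, $Q:=1+q$ and $R:=2+r+2p$. Then $d_x=k+R$, $d_y=s+Q$, and
\begin{equation}\label{eq:QR}
\kappa=\frac{Q}{d_y}-\frac{k}{d_x}=1-\frac{s}{d_y}-\frac{k}{d_x}=\frac{QR-ks}{d_xd_y}.
\end{equation}
If $s=0$, then $\kappa=\frac{R}{d_x}\ge\frac{2+u}{N+1}\ge\psi_1$, because $u\ge-t$. So assume $s\ge1$. We distinguish three subcases.

(i) Suppose that $k\le0$. Then $\kappa\ge\frac{Q-k}{N+1}$, and \eqref{eq:t} gives $-t\le p+q-a=Q-k-2$. Hence $\kappa\ge\psi_1$ if $Q-k\ge2$. Otherwise $Q=1$ and $k=0$. Then $\kappa=\frac1{s+1}$ and $t\ge(p+1)s-p\ge s$. If $s+1\le\frac{N+1}2$, then $\kappa\ge\psi_1$. If not, then $t\ge s\ge\frac N2$, so $\psi_2\le\frac1N$. As $a\ge1$, we have $d_y\le N$ and therefore $\kappa\ge\psi_2$.

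In the other two subcases $k\ge1$, and \eqref{eq:t} gives
\begin{equation}\label{eq:t2}
t\ge z-u+(k+1)s+p.
\end{equation}

(ii) Suppose that $k\ge1$ and $t<0$. Then $u_0\ge u-p\ge(k+1)s-t\ge k+s-t$. Both degrees lie between $u_0+2$ and $N+1$. So \eqref{eq:QR} yields
\[
\kappa\ge\frac{u_0+2-k-s}{u_0+2}\ge\frac{2-t}{N+1}=\psi_1.
\]

(iii) Suppose that $k\ge1$ and $t\ge0$. We assume $\kappa<\psi_1=\frac2{N+1}$ and show that $\kappa\ge\psi_2$.

First, $\kappa\ge-\frac12$. Otherwise $\frac{Q}{d_y}+\frac{R}{d_x}<\frac12$, so $Q\le s-1$ and $R\le k-1$. Then \eqref{eq:deg} and \eqref{eq:t2} give
\[
t-N\ge(s-1)k-Q-R+2\ge(s-2)(k-1)+2>0,
\]
which is impossible. Now define
\[
P:=(d_x-2)(d_y-2)+2u,\qquad S:=(s-1)(k+1)+(Q-1)(R-1)+2p-u.
\]
By \eqref{eq:deg}, we have $2N=d_xd_y-P+2z$. Using \eqref{eq:QR} and $\kappa\ge-\frac12$ in the first line below, and \eqref{eq:deg} and \eqref{eq:t2} in the second, we obtain
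\begin{align*}
2N\kappa&\ge QR-ks-z-P\kappa,\\
2N\psi_2=N+2-2t&\le QR-ks-z-S.
\end{align*}
It therefore suffices to prove
\begin{equation}\label{eq:goal}
P\kappa\le S.
\end{equation}
We have $P\ge0$, and $S\ge0$ because $u\le Q-1+p$. So assume $\kappa>0$. Note that $P=d_x(d_y-2)+2(u-d_y+2)$. Here $u\le d_y-1$, and equality forces $p\ge u_1=s\ge1$. Since $2\kappa<1$, it follows that
\begin{equation}\label{eq:P}
P\kappa\le\kappa d_x(d_y-2)+p\le2(d_y-2)+p.
\end{equation}
Moreover, $k\ge1$ gives
\[
S\ge2(d_y-2)+(Q-1)(R-3)+2p-u.
\]
This proves \eqref{eq:goal} if $R\ge4$. If $R\le3$, then $p=0$ and $u\le\min\{Q-1,R-2\}$. So it also proves \eqref{eq:goal} if $Q=1$ or $(R,u)=(3,0)$.

We are left with $Q\ge2$ and $(R,u)\in\{(2,0),(3,1)\}$. Then $S\ge d_y-2$, so \eqref{eq:P} proves \eqref{eq:goal} if $\kappa d_x\le1$. Assume $\kappa d_x>1$. Then $2d_x>N+1\ge14$. Also $QR-ks>Q+s$ by \eqref{eq:QR}, whence $k\le(R-1)Q-2$.

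If $(R,u)=(2,0)$, this gives $d_x\le Q\le d_y-1$. Then $N+1\ge d_x+d_y-1\ge2d_x$, a contradiction. If $(R,u)=(3,1)$, it gives $8\le d_x\le2d_y-1$. Thus $d_y\ge5$, and $2(d_y-2)^2\ge3d_y-3\ge d_x+d_y-2$. Since $N+1\ge d_x+d_y-2$, we conclude from \eqref{eq:P} that
\[
P\kappa\le\frac{2d_x(d_y-2)}{d_x+d_y-2}=2(d_y-2)-\frac{2(d_y-2)^2}{d_x+d_y-2}\le2d_y-5\le S.
\]
This proves Theorem \ref{thm:ex}$'$, and hence Theorem \ref{thm:ex}.
\end{proof}

For Theorem \ref{thm:super}, we must control how often the same non-edges can serve different non-positive edges. The next count of common neighbors does this.

\begin{lemma}\label{lem:share}
Let $G$ have order $n$, let $y$ be a vertex with $d_y\ge4$, let $U\subseteq\Gamma(y)$, and let $c>0$. Suppose that for each $x\in U$ there are a set $T_x\subseteq\Gamma(x)$ and a number $0<w_x\le d_y/4$ such that
\begin{itemize}
\item[(i)] every vertex of $T_x$ has at most $w_x$ common neighbors with $y$;
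\item[(ii)] $|T_x|\ge cnw_x/d_y$.
\end{itemize}
Then $|U|\le\frac{4\eb(G)}{cn}$.
\end{lemma}

\begin{proof}
Let $T:=\bigcup_{x\in U}T_x$. A vertex $v\in T$ lies in at most $|\Gamma(v)\cap\Gamma(y)|$ of the sets $T_x$. Hence
\[
|T|\ge\sum_{x\in U}\sum_{v\in T_x}\frac{1}{|\Gamma(v)\cap\Gamma(y)|}\ge\sum_{x\in U}\frac{|T_x|}{w_x}\ge\frac{cn|U|}{d_y}.
\]
Each vertex of $T$ lies on at least $d_y-1-d_y/4\ge d_y/2$ non-edges. So $4\eb(G)\ge|T|d_y\ge cn|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Write $g=g(n,m)$. We first note that
\begin{equation}\label{eq:g}
(mn)^{2/3}\le g\le(mn)^{2/3}+2n.
\end{equation}
For the upper bound, take $h=1+\lceil(m^2/n)^{1/3}\rceil$. For the lower bound, if $hn<(mn)^{2/3}$, then $\frac{hn}2+\frac{m^2}{2h^2}\ge m\sqrt{n/h}>(mn)^{2/3}$. Also, $g=2n$ for $m\le2\sqrt n$. So the last sentence of the theorem follows from the main formula.

\medskip
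\underline{Step 1:} the construction.

Let $h$ attain the minimum defining $g$, and put $\ell:=\lceil(m+1)/h\rceil$. Since $hn\le g$ and $m/h\le\sqrt{2g}$, both $h$ and $\ell$ are $o(n)$. Thus
\[
\rho:=\left\lfloor\frac{(h-1)(n-\ell)}{h-1+\ell}\right\rfloor-2h=(1-o(1))\frac{(h-1)n}{h-1+\ell}.
\]
Partition $n$ vertices into sets $W_{-1},W_0,W_1$ of sizes $n-h-\ell$, $\ell$ and $h$. Make $W_{-1}$ and $W_1$ cliques, and join both completely to $W_0$. Inside $W_0$, place a graph with maximum degree at most $\rho':=\min\{\rho,\ell-1\}$ and $\lfloor\ell\rho'/2\rfloor$ edges. For $x\in W_0$ and $y\in W_1$, the function equal to $i$ on $W_i$ is a level function. By \eqref{eq:kappa},
\[
\kappa(x,y)\le\frac{2h+\rho}{n-\ell}-\frac{h-1}{h-1+\ell}\le0.
\]
So there are at least $h\ell>m$ non-positive edges, and at most $hn+\frac12\max\{0,\ell^2-\ell\rho\}+1$ non-edges. If $\ell^2\le\sqrt{h^3n}$, then $\ell^2=o(hn)$. Otherwise $h=o(\ell)$, and $\ell\rho=(1-o(1))(h-1)n$. As $\ell^2=m^2/h^2+o(g)$, in both cases there are at most $(1+o(1))g$ non-edges.

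\medskip
\underline{Step 2:} discarding $o(m)$ non-positive edges.

Let $G$ have the least number $M$ of non-edges among graphs of order $n$ with more than $m$ non-positive edges. For large $n$, Theorem \ref{thm:ex} and Step 1 give $n\le M\le2g$. By \eqref{eq:g}, the ratio $\sigma:=M/n$ satisfies $\sigma=o(n)$ and $\sigma^2=o(m)$.

Fix $0<\delta<\frac1{100}$ and let $n$ be large. Let $Y$ be the set of vertices lying on at least $\delta n$ non-edges, and put $Z:=V\setminus Y$. Then $|Y|\le2\sigma/\delta=o(n)$, and every vertex of $Z$ has degree at least $(1-2\delta)n$. By \eqref{eq:crude}, all edges inside $Z$ have positive curvature.

Discard the non-positive edges inside $Y$, and those at a vertex $y\in Y$ with $d_y<|Y|/\delta$. There are $O_\delta(\sigma^2)$ of them. Each remaining non-positive edge has the form $xy$ with $x\in Z$, $y\in Y$ and $|Y|\le\delta d_y$. Fix an optimal level function for it. There are three types.

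(i) Suppose that $a\ge\delta n$. Then $L_1\cup L_2\subseteq Y$, so \eqref{eq:kappa} gives
\[
\frac{2+r+2p}{d_x}\le\frac{s+2b}{d_y}\le2\delta.
\]
Thus $a\ge(1-4\delta)n$, and all vertices of $\{y\}\cup L_1\cup L_2$ have degree at most $4\delta n$. No vertex of $L_2$ has a neighbor in $Z$. Since $u\le r+p$, we also have
\begin{equation}\label{eq:typeone}
u\,d_y\le(s+2b)n\qquad\text{and}\qquad s+b\ge1.
\end{equation}
We keep these edges.

(ii) Suppose that $a<\delta n\le a+n_0$. Then $L_2\subseteq Y$, so \eqref{eq:kappa} gives
\[
\frac{1+p}{d_x}+\frac{1+q}{d_y}\le\frac a{d_x}+\frac b{d_y}\le3\delta.
\]
As $x\in Z$, we get $n_1+b\le p+\delta n\le4\delta n$. Moreover, $(1-3\delta)d_y\le s+b\le4\delta n$. So all vertices of $\{y\}\cup L_2$ have degree at most $5\delta n$. Since $u\le p+q$, we also have
\begin{equation}\label{eq:typetwo}
u\,d_y\le bn+2a\,d_y\qquad\text{and}\qquad 1+q\le b+\frac{2a\,d_y}{n}.
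\end{equation}
We keep the edge if $a\,d_y<\delta M$, and discard it otherwise. In the latter case $b\le|Y|\le\frac{2a\,d_y}{\delta^2n}$, so $1+q\le\frac{3a\,d_y}{\delta^2n}$. Then $T_x:=L_{-1}$ and $w_x:=1+q$ satisfy the hypotheses of Lemma \ref{lem:share} with $c=\delta^2/3$.

(iii) Suppose that $a+n_0<\delta n$. Then \eqref{eq:kappa} gives
\[
\frac{2+s+2q}{d_y}\le\frac{r+2a}{d_x}\le3\delta.
\]
So $T_x:=\Gamma(x)\cap(L_{-1}\cup L_0)$ and $w_x:=1+s+q$ satisfy the hypotheses of Lemma \ref{lem:share} with $c=\frac13$. We discard these edges.

By Lemma \ref{lem:share}, in (ii) and (iii) we discard at most $12\sigma/\delta^2$ edges at each $y\in Y$. In total, we have discarded $O_\delta(\sigma^2)=o(m)$ edges.

\medskip
\underline{Step 3:} counting non-edges.

Let $Y^*\subseteq Y$ be the set of vertices of degree at most $5\delta n$. Every kept edge joins $Z$ to $Y^*$. Now let $h\ge1$ be the number of vertices of $Y^*$ that lie on kept edges, and put $h':=|Y^*|-h$. For a kept edge of type (i), we have $s+b\le h+h'-1$ and $b\le h'$. For one of type (ii), we have $b\le h+h'-1$. Hence, by \eqref{eq:typeone} and \eqref{eq:typetwo}, every kept edge satisfies
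\[
u\,d_y\le\Lambda:=(h-1+2h')n+2\delta M.
\]
If $M<2n$, then $|Y^*|\ge2$. Indeed, $s+b\ge1$ in type (i), while in type (ii) the inequality \eqref{eq:typetwo} gives $b\ge1-4\delta$, so $b\ge1$.

Some $y\in Y^*$ lies on $\ell\ge(1-o(1))m/h$ kept edges $xy$. Each such $x$ is non-adjacent to at least $(1-2\delta)d_y-\Lambda/d_y$ other vertices of $\Gamma(y)\cap Z$. Since $\ell\le d_y$, it follows that
\[
2\,\eb(G[Z])\ge(1-2\delta)\ell^2-\Lambda.
\]
There are also at least $(1-6\delta)(h+h')n$ non-edges between $Y^*$ and $Z$. In particular $(h+h')n\le2M$, and so $(1+12\delta)M\ge(h+h')n+\eb(G[Z])$. Altogether,
\[
(1+13\delta)M\ge\max\left\{2n,\ hn,\ \frac{(h+1)n}{2}+\frac{(1-2\delta)\ell^2}{2}\right\}.
\]
For $h\ge2$, the right-hand side is at least $(1-2\delta-o(1))g$ by the definition of $g$. The same holds for $h=1$, because
\[
g\le\max\left\{2n,\ \tfrac32n+\tfrac18m^2\right\}\le\max\left\{2n,\ n+\tfrac12m^2\right\}.
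\]
As $\delta$ is arbitrarily small, $M\ge(1-o(1))g$.
\end{proof}

It remains to treat the saturation number. Here the main restriction is that the added edge must itself have positive curvature.

\begin{proof}[Proof of Theorem \ref{thm:sat}]
We show that every saturated graph has at most $\frac{n^2}9+8n$ non-edges, and that some saturated graph has $\frac{n^2}{9}+O(n)$.

\medskip
\underline{Step 1:} the bound on the number of non-edges.

Let $G$ be saturated. Take a non-positive edge $xy$ and an optimal level function $f$ with $a\ge b$. Any two vertices $v,w\notin\{x,y\}$ with $|f(v)-f(w)|\le1$ are adjacent. Otherwise, $f$ would show that $xy$ is still non-positive in $G+vw$. Hence
\[
\eb(G)\le an_1+bn_0+ab+2n.
\]
Suppose that $b\ge2$. Pick $v\in L_{-1}$ and $w\in L_2$, and change $f$ to a function $f'$ by setting $f'(v)=0$ and $f'(w)=1$. Then $f'$ is $1$-Lipschitz on $G+vw$. In that graph,
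\[
\kappa(v,w)\le\Delta f'(v)-\Delta f'(w)=\frac{2-a}{d_v}+\frac{2-b}{d_w}\le0,
\]
a contradiction. So $b\le1$, and $\eb(G)\le an_1+3n$.

We may assume $a\ge3$ and $n_1\ge1$. Pick $v\in L_{-1}$ and $w\in L_1$, and change only the value at $v$, to $0$. The new function is $1$-Lipschitz on $G+vw$. There $d_v=a+n_0+1$ and $d_w\ge n_0+n_1$, and $w$ has at most $n_0+2$ neighbors of value $0$. Thus
\[
0<\kappa(v,w)\le\frac{2-a}{a+n_0+1}+\frac{n_0+2}{n_0+n_1}.
\]
Clearing denominators gives $an_1<n_0^2+5n_0+2a+2n_1+2\le n_0^2+5n$. We also have $an_1\le(n-n_0)^2/4$. Using the first bound for $n_0\le\frac n3$ and the second for $n_0>\frac n3$, we get $\eb(G)\le\frac{n^2}9+8n$.

\medskip
\underline{Step 2:} the construction.

Let $n$ be large and put $C:=\lfloor n/3\rfloor-3$. Among the integers $A\ge B\ge2$ with $A+B=n-C$ and
\[
(A-2)(B-1)\ge(C+1)(C+2),
\]
choose the pair with $A$ largest. Such pairs exist, and $A-B=O(\sqrt n)$, because $2C+9\le A+B\le2C+11$. By maximality, $(A-1)(B-2)<(C+1)(C+2)$. So the two sides of the displayed inequality differ by less than $A-B$. Define
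\[
\kappa_1:=\frac{2-A}{A+C}+\frac{1+C}{B+C}=\frac{(C+1)(C+2)-(A-2)(B-1)}{(A+C)(B+C)},
\]
and let $\kappa_2$ be the same expression with $A$ and $B$ exchanged. Then $\kappa_1\le0$, $\kappa_1=O(n^{-3/2})$ and $\kappa_2\ge\kappa_1$.

Take disjoint cliques $V_A,V_B,V_C$ of orders $A,B,C$. Join $V_C$ to all other vertices, and add one edge between $V_A$ and $V_B$. The resulting graph $G$ has $AB-1=\frac{n^2}9+O(n)$ non-edges. For the added edge, the level function with $L_{-1}\subseteq V_A$, $L_0=V_C$ and $L_1\subseteq V_B$ has value $\kappa_1$. So this edge is non-positive.

Let $H$ be obtained from $G$ by adding any non-edge. Then $H$ has exactly two edges between $V_A$ and $V_B$. By \eqref{eq:crude}, every other edge of $H$ has curvature at least $\frac13-o(1)$. Let $xy$ and $x'y'$ be the two edges, in either order, with $x,x'\in V_A$. Take an optimal level function for $xy$ in $H$.

If $a=b=0$, then $\kappa(x,y)>0$ by \eqref{eq:kappa}. Suppose that $a\ge1$. The vertices of $V_C$ are adjacent to all others, so $V_C\subseteq L_0$ and $b=0$. Also $L_{-1}\subseteq V_A\setminus\{x\}$. Hence the integers $A-1-a$, $p$ and $q-C$ are non-negative, and we claim that one of them is positive. If the two edges share a vertex, then $x$ and $y$ have a common neighbor outside $V_C$, so $p+q\ge C+1$. If they are disjoint, then $x'\notin L_{-1}$ or $y'\in L_0$. This proves the claim.

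Since $d_x\in\{A+C,A+C+1\}$ and $d_y\in\{B+C,B+C+1\}$, we obtain
\begin{align*}
\kappa(x,y)&\ge\frac{2-A}{d_x}+\frac{1+C}{d_y}+\frac1{\max\{d_x,d_y\}}\\
&\ge\kappa_1-\frac{1+C}{(B+C)^2}+\frac1{\max\{d_x,d_y\}}=\frac{3+o(1)}{4n}>0.
\end{align*}
The case $b\ge1$ is symmetric, with $\kappa_2$ in place of $\kappa_1$. Thus $G$ is saturated, and
\[
\sat(n)=\binom n2-\frac{n^2}9+O(n)=\frac7{18}n^2+O(n).\qedhere
\]
\end{proof}

\end{document}
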